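\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mn{val}}
\newcommand{\cost}{\mn{cost}}
\newcommand{\tp}{\mn{tp}}
\newcommand{\cl}{\mn{cl}}
\newcommand{\dist}{\mn{dist}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\title{Uniform Interpolation and Forgetting\\ with Transitive Roles and Nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}

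\begin{document}
\maketitle

\begin{abstract}
Lutz and Wolter proved that deciding the existence of uniform interpolants of \dl{ALC}-TBoxes is 2-\ExpTime-complete. We extend this result to \dl{SIQ}, for arbitrary signatures, and to \dl{SHOI}, for signatures that keep all nominals and meet a condition on the role hierarchy. In particular, the extension to \dl{SHOI} applies whenever only concept names are forgotten. Forgetting a single nominal makes the problem undecidable, in fact $\Sigma^0_2$-complete, already in \dl{ALCO}. As a by-product, conservative extensions in \dl{ALCO} are undecidable. We also bound the size of interpolants, with an optimal triple exponential bound for \dl{SHO}.
\end{abstract}

\section{Introduction}

A Description Logic (DL) ontology, or \emph{TBox}, fixes the meaning of the terms used in some domain. A TBox about anatomy may relate the concept names $\mn{Valve}$ and $\mn{Heart}$ by a transitive role $\mn{part\_of}$, and one about geography may refer to individual countries by \emph{nominals}. Someone who reuses such a TBox, summarizes it, or publishes a part of it is often interested in only a subset $\Sigma$ of its symbols. The natural object to work with is then a \emph{uniform $\Sigma$-interpolant}: a TBox over $\Sigma$ that has the same consequences over $\Sigma$ as the original one. Computing it is known as \emph{forgetting} the other symbols~\cite{LR}. Since uniform interpolants need not exist, a basic question is whether their existence can be decided.

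For \dl{ALC}, Lutz and Wolter~\cite{LW} proved that existence is 2-\ExpTime-complete and that interpolants have triple exponential size in the worst case. They expected their methods to extend to inverse roles and number restrictions, and singled out nominals as more difficult. For \dl{EL}, existence is \ExpTime-complete~\cite{LSW}. These are the two classifications reported in a recent survey~\cite{JKK}. The practical procedures for more expressive DLs, such as~\cite{KS,ZS}, may fail or leave the language, and do not decide existence. The closest complexity results concern conservative extensions, which are 2-\ExpTime-complete in \dl{ALC} and \dl{ALCIQ}, undecidable in \dl{ALCOIQ}~\cite{GLW,LWW}, and 3-\ExpTime-hard in \dl{ALCO}~\cite{JLPW}. On the level of formulas rather than TBoxes, Jung, Ko{\l}odziejski and Wolter~\cite{JKW} recently showed that the existence of uniform interpolants in hybrid modal logics is undecidable. It has long been known that transitivity destroys uniform interpolation on that level~\cite{GZ}.

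This paper treats TBoxes with transitive roles and nominals. We address (i)~the complexity of deciding existence, (ii)~the size of interpolants, and (iii)~the limits of decidability. For~(i), our main result is 2-\ExpTime-completeness for all DLs between \dl{ALC} and \dl{SIQ}, with no restriction on the signature, and for all DLs between \dl{ALC} and \dl{SHOI}, for the signatures that we call \emph{tame}. These include every signature obtained by forgetting concept names. For~(ii), we obtain an optimal triple exponential bound up to \dl{SHO} and a fourfold exponential bound up to \dl{SHOI}. For~(iii), we show that tameness cannot be dropped: if one nominal may be forgotten, then existence is $\Sigma^0_2$-complete in all DLs between \dl{ALCO} and \dl{SHOQ}. The proof also raises the 3-\ExpTime{} lower bound for conservative extensions in \dl{ALCO} to undecidability.

The method of~\cite{LW} compares tree interpretations that coincide up to a given depth. It does not carry over, because one step along a transitive role, or to a nominal, can cover any distance in a tree. We instead reduce existence to a boundedness problem for automata that count some of their moves, and solve that problem by a game. Similar reductions are known for the boundedness of fixpoint formulas~\cite{BOW,BCCV}, and our solution builds on ideas of Boja\'nczyk~\cite{B02,B15}. The longer proofs are given in the appendix.

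\section{Getting Started}

\dl{ALC}-concepts are built from concept names using $\top$, $\neg$, $\sqcap$ and $\exists r.C$, with the usual abbreviations and semantics. An \dl{ALC}-TBox is a finite set of concept inclusions (CIs) $C\sqsubseteq D$. We consider the standard extensions with transitivity axioms $\mn{trans}(r)$ (indicated by \dl{S}), role inclusions $r\sqsubseteq s$ (\dl{H}), nominals $\{a\}$ (\dl{O}), inverse roles $r^-$ (\dl{I}), and number restrictions $(\geq m\ r.C)$ with $m$ in binary (\dl{Q}). Transitivity axioms and role inclusions are \emph{role axioms}. A \emph{role} is a role name or, in DLs with inverses, the inverse of one.

Given a TBox $\T$, let $\sqsubseteq_\T$ be the least preorder on roles that contains the role inclusions of $\T$ and is preserved under taking inverses. A role is \emph{transitive} if $\T$ contains a transitivity axiom for it or for its inverse. As usual, a role $r$ may not occur in number restrictions if $s\sqsubseteq_\T r$ for a transitive $s$. This convention applies to $\T$ and also to its consequences and interpolants.

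A \emph{signature} $\Sigma$ is a finite set of concept, role and individual names. We speak of $\Sigma$-roles, $\Sigma$-concepts, $\Sigma$-CIs and $\Sigma$-TBoxes when only symbols from $\Sigma$ are used. The symbols of $\T$ outside $\Sigma$ are \emph{forgotten}.

\begin{definition}
Let $\T$ be a TBox of a DL $\LL$. A $\Sigma$-TBox $\T'$ of $\LL$ is a \emph{uniform $\Sigma$-interpolant} of $\T$ if $\T\models\T'$ and $\T'$ entails every $\Sigma$-CI of $\LL$ that is entailed by $\T$. If $\T\supseteq\T'$ and this holds with $\Sigma$ the signature of $\T'$, then $\T$ is a \emph{conservative extension} of $\T'$.
\end{definition}

For \dl{ALC}, these are the notions of~\cite{LW}. Asking $\T'$ to preserve the entailed role axioms over $\Sigma$ as well makes no difference to existence, as there are only finitely many of them.

\begin{definition}
A signature $\Sigma$ is \emph{tame} for $\T$ if
\begin{itemize}
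\item[(T1)] it contains all individual names of $\T$, and
\item[(T2)] for every role $r$ that has a $\Sigma$-role above it in $\sqsubseteq_\T$, there is a least such $\Sigma$-role $\hat r$, which can be chosen transitive if $r$ is transitive.
\end{itemize}
Roles that have no $\Sigma$-role above them are \emph{free}.
\end{definition}

We take $\hat r=r$ for $\Sigma$-roles and let $\hat{\cdot}$ commute with inverses. If only concept names are forgotten, then $\Sigma$ is tame. For TBoxes without nominals and role inclusions, every signature is tame.

\begin{example}\label{ex}
In both cases we forget $B$.

(i) Let $\T$ consist of $\mn{trans}(r)$, $A\sqsubseteq\forall r.B$ and $B\sqsubseteq E\sqcap\forall r.B$. Then $\{\mn{trans}(r),\,A\sqsubseteq\forall r.E\}$ is a uniform interpolant, although the two CIs of $\T$ alone have none.

(ii) Let $\T'=\{\mn{trans}(r),\,\top\sqsubseteq\exists r.\top\}$ and $\T=\T'\cup\{A\sqsubseteq\exists r.B,\ B\sqsubseteq\exists r^-.B\}$. Every finite model of $\T'$ becomes a model of $\T$ if $B$ is interpreted as the set of reflexive elements. By the finite model property of \dl{SI}, $\T'$ is thus a uniform interpolant of $\T$. However, the model $(\mathbb N,<)$ of $\T'$ with $A=\{0\}$ is not bisimilar to a model of $\T$, as it has no infinite $r^-$-path. Hence the characterization of interpolants by bisimulations from~\cite{LW} fails in \dl{SI}.
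\end{example}

\section{Characterizing Existence by Ranks}\label{sec:char}

Fix a DL $\LL$ between \dl{ALC} and \dl{SHOI}, an $\LL$-TBox $\T$, and a tame signature $\Sigma$. The changes needed for \dl{SIQ} are made in Appendix~\ref{app:q}. We may assume that $\T$ contains $\top\sqsubseteq\exists u.\{a\}$ for all individual names $a\in\Sigma$, where $u$ is a fresh role name. Let $n=|\T|+|\Sigma|$, and let $\R$ be the set of all role axioms of $\LL$ over $\Sigma$ that $\T$ entails.

Let $\cl$ be the least set that contains the subconcepts of $\T$ and the concept names and nominals of $\Sigma$, is closed under single negation, and contains $\exists s.C$ whenever $\exists r.C\in\cl$ and $s\sqsubseteq_\T r$. A \emph{type} is a set $\tp(d)=\{C\in\cl\mid d\in C^\J\}$ with $\J$ a model of $\T$. The types and $\R$ can be computed in time $2^{\poly(n)}$, since entailment in \dl{SHOI} and \dl{SIQ} is in \ExpTime~\cite{SV,Tob}.

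We write $t\leadsto_r t'$ if the following holds for all $\exists s.C\in\cl$ with $r\sqsubseteq_\T s$:
\[
\text{if $C\in t'$, or if $s$ is transitive and $\exists s.C\in t'$, then $\exists s.C\in t$.}
\]
If $\LL$ has inverses, we also require this with $r^-$ in place of $r$ and with $t,t'$ exchanged. In a model of $\T$, the types at the ends of an $r$-edge are related by $\leadsto_r$. Moreover, $r\sqsubseteq_\T s$ implies ${\leadsto_r}\subseteq{\leadsto_s}$, and $\leadsto_r$ is transitive if $r$ is. The last fact uses that $\exists s.C\in\cl$ implies $\exists r.C\in\cl$.

Let $\I$ be a model of $\R$. We measure for how many steps the elements of $\I$ can be matched with types, in the spirit of the automata for bisimulation quantifiers in~\cite{DH,LW}. A new element $\star$ stands for the part of a model of $\T$ that cannot be reached along $\Sigma$-roles. Put $\Delta_\star=\Delta^\I\cup\{\star\}$ and
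\[
r_\star=\begin{cases}
\hat r^{\,\I}\cup\{(\star,\star)\}&\text{if $r$ is not free,}\\
\Delta_\star\times\Delta_\star&\text{if $r$ is free and $\LL$ has inverses,}\\
\Delta_\star\times\{\star\}&\text{otherwise.}
\end{cases}
\]
A \emph{context} $c=(\alpha,V)$ consists of a map $\alpha$ from the individual names in $\Sigma$ to types and a set $V$ of such names, thought of as the reachable ones. There are $2^{\poly(n)}$ contexts. Let $W^c_0$ be the set of pairs $(e,t)$, with $e\in\Delta_\star$ and $t$ a type, such that
\begin{itemize}
\item $\{a\}\in t$ implies $t=\alpha(a)$;
\item if $e\neq\star$, then $e$ and $t$ agree on the concept names and nominals of $\Sigma$;
\item if $\LL$ has inverses and $\{a\}\in t$, then $a\in V$ iff $e\neq\star$.
\end{itemize}
Let $W^c_{k+1}$ be the set of $(e,t)\in W^c_0$ that satisfy
\begin{description}
\item[(forth)] if $r$ is a $\Sigma$-role and $(e,e')\in r^\I$, then there is $(e',t')\in W_k^c$ with $t\leadsto_r t'$;
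\item[(back)] if $\exists r.C\in t$, then there is $(e',t')\in W_k^c$ with $(e,e')\in r_\star$, $t\leadsto_r t'$ and $C\in t'$.
\end{description}
These sets decrease as $k$ grows. The \emph{rank} of $\I$ is the least $k$ such that some $d\in\Delta^\I$ has $(d,t)\notin W^c_k$ for all $c$ and $t$. It is $\infty$ if there is no such $k$. For each $k$, having rank greater than $k$ is a first-order property.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item For every $k$, one can compute in time $2^{\poly(n)\cdot(k+1)^2}$ a $\Sigma$-TBox $\T_k\supseteq\R$ such that $\T\models\T_k$ and all models of $\T_k$ have rank greater than $k$.
\item Every model of $\R$ of rank $\infty$ satisfies all $\Sigma$-CIs entailed by $\T$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:char}
$\T$ has a uniform $\Sigma$-interpolant iff the finite ranks of the models of $\R$ are bounded. If $k$ is such a bound, then $\T_k$ is a uniform $\Sigma$-interpolant.
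\end{theorem}

\begin{proof}
If $k$ is a bound, then all models of $\T_k$ have rank $\infty$, and Lemma~\ref{lem:rank} shows that $\T_k$ is an interpolant. Conversely, let $\T'$ be an interpolant. Its role axioms belong to $\R$, so all models of $\R$ of rank $\infty$ satisfy $\T'$. By compactness, there is a $k$ such that all models of $\R$ of rank greater than $k$ satisfy $\T'$. These models satisfy every $\T_m$ and thus have rank $\infty$.
\end{proof}

\section{Automata that Count / Complexity}\label{sec:aut}

We compute ranks by two-way alternating automata on labelled full binary trees, presented as games. A \emph{tick automaton} $\mathcal A$ has a finite set $Q$ of states, each owned by Spoiler or by Duplicator, an initial state $q_0$, a set $F\subseteq Q$, and a subset of $F$ whose elements are called \emph{ticks}. A \emph{position} is a pair $(v,q)$ of a node and a state. The transition function determines a set of moves from $q$, the label of $v$, and whether $v$ is the root $\varepsilon$, a left child or a right child. A move specifies a new state and a direction: up, stay, left or right. We require that $q_0$ is a tick and that each tick has just one move, which stays and leads to a state that is not a tick.

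Plays start in $(\varepsilon,q_0)$, and the owner of the current state chooses the move. A player who cannot move loses. Duplicator wins an infinite play iff it visits $F$ infinitely often. The \emph{value} $\val(\tau)$ of a tree $\tau$ is the least $k$ such that Spoiler has a winning strategy under which all plays contain at most $k$ ticks, and $\infty$ if there is none. We call $\mathcal A$ \emph{descending} if, after moving up, it can only continue to move up until it reaches the root.

\begin{theorem}\label{thm:lim}
Let $\mathcal A$ be a tick automaton and $\mathcal C$ a two-way alternating parity automaton, each with fewer than $N$ states, over an alphabet of size at most $2^N$. It can be decided in time $2^{\poly(N)}$ whether the finite values of $\mathcal A$ on $L(\mathcal C)$ are bounded. If they are, then they are bounded by $2^{2^{\poly(N)}}$, and by $2^{\poly(N)}$ if $\mathcal A$ is descending.
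\end{theorem}

Tick automata are a special form of the cost automata used in~\cite{CL,BOW,BCCV}. We give a direct proof because we need these precise bounds, and because the set of trees of finite value need not be regular. The latter reflects the phenomenon in Example~\ref{ex}(ii).

\begin{lemma}\label{lem:enc}
One can construct, in time $2^{\poly(n)}$, automata $\mathcal A$ and $\mathcal C$ as in Theorem~\ref{thm:lim} with $N\leq2^{\poly(n)}$ such that the values of $\mathcal A$ on $L(\mathcal C)$ are exactly the $k+1$ with $k$ the rank of a model of $\R$. If $\LL$ is contained in \dl{SHO}, then $\mathcal A$ is descending.
\end{lemma}

The automaton $\mathcal A$ ticks once for each use of (forth) or (back). Searching the tree for a successor along a transitive role, or for an occurrence of a nominal, costs nothing. Theorems~\ref{thm:char} and~\ref{thm:lim} and Lemma~\ref{lem:enc}, together with Appendix~\ref{app:q}, give the upper bound in our main result.

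\begin{theorem}\label{thm:main}
Let $\LL$ be a DL between \dl{ALC} and \dl{SHOI} or between \dl{ALC} and \dl{SIQ}. Given an $\LL$-TBox $\T$ and a tame signature $\Sigma$, deciding whether $\T$ has a uniform $\Sigma$-interpolant is 2-\ExpTime-complete. Hardness holds already if only concept names are forgotten.
\end{theorem}

In particular, the theorem applies to all signatures in \dl{S}, \dl{SI}, \dl{SQ} and \dl{SIQ}.

\section{Interpolant Size}

The same constructions produce an interpolant whenever there is one.

\begin{theorem}\label{thm:size}
Let $\LL$ be between \dl{ALC} and \dl{SHOI}, and let $\Sigma$ be tame for the $\LL$-TBox $\T$. If $\T$ has a uniform $\Sigma$-interpolant, then one can be computed in fourfold exponential time. If $\LL$ has no inverses, then triple exponential time and size suffice, and this is optimal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lim} and Lemma~\ref{lem:enc}, the finite ranks are bounded by a number $k$ that is triple exponential in $\poly(n)$, and double exponential if $\LL$ has no inverses. Compute $\T_k$ by Lemma~\ref{lem:rank}.

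For optimality, take the \dl{ALC}-TBoxes $\T$ of~\cite{LW}, whose uniform \dl{ALC}-interpolants exist and have at least triple exponential size. Their signatures have no individual names, so an interpolant in $\LL$ can differ from one in \dl{ALC} only by role axioms. By the tree model property, $\T\models r\sqsubseteq s$ with $r\neq s$ implies $\T\models\exists r.\top\sqsubseteq\bot$, and $\T\models\mn{trans}(r)$ implies $\T\models\exists r.\exists r.\top\sqsubseteq\bot$. Replacing the role axioms by these stronger CIs gives an \dl{ALC}-interpolant that is only linearly larger.
\end{proof}

\section{Forgetting Nominals}\label{sec:nom}

It is natural to ask whether Theorem~\ref{thm:main} holds without tameness. It does not. Whenever entailment is decidable, existence of an interpolant is a $\Sigma^0_2$ statement: \emph{there is} a $\T'$ with $\T\models\T'$ such that \emph{all} $\Sigma$-CIs entailed by $\T$ are entailed by $\T'$. With one forgotten nominal, this trivial bound is attained.

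\begin{theorem}\label{thm:undec}
In every DL between \dl{ALCO} and \dl{SHOQ}, the existence of uniform interpolants is $\Sigma^0_2$-complete, and conservative extensions are undecidable. Both results hold for TBoxes with one role name and one individual name.
\end{theorem}

A forgotten nominal lets a TBox demand that two paths end in bisimilar elements. We use this to demand a flaw in every encoding of a run of a counter machine. The TBox then refutes exactly the correct encodings, and it has an interpolant iff there are finitely many of them. Detecting errors by one guessed equality is familiar from rigid tree automata~\cite{JKV}.

\section{Conclusions}

Transitive roles, role hierarchies, inverse roles and nominals can be added to \dl{ALC} together without making it harder to decide whether concept names can be forgotten. In \dl{SIQ}, the same is true for arbitrary symbols. For nominals, decidability depends on whether they are kept.

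Our results do not give a complete classification. The proof of Theorem~\ref{thm:undec} does not work with inverse roles, so it does not settle the forgetting of nominals in \dl{ALCOI}. We have not treated signatures that violate (T2), and our upper bounds do not combine number restrictions with role inclusions or nominals. We also do not claim that the fourfold exponential bound in Theorem~\ref{thm:size} is optimal.

\appendix

\section{Proofs for Section~\ref{sec:char}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}, Point 1]
If $\LL$ has inverses, let $\Diamond D$ be the disjunction of all $\exists r_1.\cdots\exists r_i.D$ with $r_1,\dots,r_i$ $\Sigma$-roles and $0\leq i\leq4k(n+1)$. Otherwise let $\Diamond D=\bot$.

For each context $c$ and type $t$ we define concepts $\theta_j^{c,t}$ and $\eta_j^{c,t}$. The concept $\theta_0^{c,t}$ is the Boolean combination of concept names and nominals that holds at $e$ iff $(e,t)\in W_0^c$. The concept $\eta_0^{c,t}$ is $\top$ if $(\star,t)\in W_0^c$, and $\bot$ otherwise. Put
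\begin{align*}
\theta_{j+1}^{c,t}&=\theta_0^{c,t}\ \sqcap\bigsqcap_{r\ \Sigma\text{-role}}\forall r.\bigsqcup_{t\leadsto_r t'}\theta_j^{c,t'}\ \sqcap\bigsqcap_{\exists r.C\in t}\ \bigsqcup_{t\leadsto_r t',\,C\in t'}X_{r,t'},\\
\eta_{j+1}^{c,t}&=\eta_0^{c,t}\ \sqcap\bigsqcap_{\exists r.C\in t}\ \bigsqcup_{t\leadsto_r t',\,C\in t'}Y_{r,t'}.
\end{align*}
Here $X_{r,t'}=Y_{r,t'}=\eta_j^{c,t'}\sqcup\Diamond\theta_j^{c,t'}$ if $r$ is free. Otherwise $X_{r,t'}=\exists\hat r.\theta_j^{c,t'}$ and $Y_{r,t'}=\eta_j^{c,t'}$. Let
\[
\T_k=\R\cup\Bigl\{\top\sqsubseteq\bigsqcup_{c,t}\theta_k^{c,t}\Bigr\}.
\]
Each of the $k$ levels multiplies the size by at most $2^{\poly(n)\cdot(k+1)}$, which gives the time bound. By induction, if $e$ satisfies $\theta_j^{c,t}$ then $(e,t)\in W_j^c$, and if $e$ satisfies $\eta_j^{c,t}$ then $(\star,t)\in W_j^c$. So all models of $\T_k$ have rank greater than $k$.

To show $\T\models\T_k$, let $\J\models\T$, $d\in\Delta^\J$ and $\alpha(a)=\tp(a^\J)$. If $\LL$ has no inverses, take $c=(\alpha,\emptyset)$. Induction on $j$ shows that every $e$ satisfies $\theta_j^{c,\tp(e)}$ and all $\eta_j^{c,\tp(f)}$ with $f\in\Delta^\J$.

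If $\LL$ has inverses, let $\dist(e)\in\mathbb N\cup\{\infty\}$ be the distance of $e$ from $d$ along $\Sigma$-roles. There are at most $n$ individual names. So there is a $\rho\in\{0,2k,\dots,2kn\}$ such that no $\dist(a^\J)$ lies in the interval $(\rho,\rho+2k]$. Let $V=\{a\mid\dist(a^\J)\leq\rho\}$ and $c=(\alpha,V)$. We claim that for all $j\leq k$ and all $e$ with $\dist(e)\leq\rho+2k$:
\begin{itemize}
\item[(a)] if $\dist(e)\leq\rho+2k-j$, then $e$ satisfies $\theta_j^{c,\tp(e)}$;
\item[(b)] if $\dist(f)>\rho+j$, then $e$ satisfies $\eta_j^{c,\tp(f)}$.
\end{itemize}
For $j=0$, this follows from the choice of $\rho$. In the step from $j$ to $j+1$, we use the actual successors in $\J$ and their types. An edge of a role $r$ that is not free is an $\hat r$-edge. It changes $\dist$ by at most one, so the induction hypothesis applies to its target. Now let $f'$ be the witness for a restriction on a free role. If $\dist(f')\leq\rho+k$, then (a) applies to $f'$, which is at most $2(\rho+2k)\leq4k(n+1)$ steps away from $e$. Otherwise (b) applies to $f'$. This proves the claim, and (a) shows that $d$ satisfies $\theta_k^{c,\tp(d)}$.
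\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}, Point 2]
Let $\I\models\R$ have rank $\infty$. By passing to an elementary extension, we may assume that $\I$ is $\omega$-saturated. Given $d\in\Delta^\I$, it suffices to find an element of a model of $\T$ that satisfies the same $\Sigma$-concepts as $d$.

There are finitely many contexts and types. So for some $c=(\alpha,V)$ and $t_0$, the pair $(d,t_0)$ belongs to $W=\bigcap_kW_k^c$. Every pair in $W$ satisfies (forth) and (back) with $W$ in place of $W_k^c$. Indeed, in each instance one type $t'$ works for infinitely many $k$, and hence for all. In (back), either $e'=\star$ works for all $k$, or saturation provides an $e'\in\Delta^\I$ that does.

If $\LL$ has inverses, let $W'=W$ and $r_\circ=r_\star$. Otherwise, obtain $W'$ from $W$ by deleting $(\star,t)$ whenever $(a^\I,t)\in W$ for some $\{a\}\in t$. In this case, let $r_\circ=\Delta_\star\times\Delta_\star$ if $r$ is free and $r_\circ=\hat r^{\,\I}\cup(\{\star\}\times\Delta_\star)$ if not. Then (forth) and (back) hold for $W'$ and $r_\circ$, since a deleted witness $(\star,t)$ can be replaced by $(a^\I,t)$.

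For each individual name $a$, exactly one pair $(e,t)\in W'$ has $\{a\}\in t$. There is one by (back), because $\exists u.\{a\}\in t_0$. Any such pair has $t=\alpha(a)$ and $e\in\{a^\I,\star\}$, and one of the two possibilities is excluded by $V$ or by the deletion.

Define $\J$ on the domain $W'$ by interpreting $a$ as this pair and setting
\[
A^\J=\{(e,t)\mid A\in t\},\qquad r^\J=\{((e,t),(e',t'))\mid(e,e')\in r_\circ,\ t\leadsto_r t'\}.
\]
If $\LL$ has inverses, then the second equation also holds for inverse roles. Suppose $r\sqsubseteq s\in\T$. Either $s$ is free, or neither role is free and $\hat r\sqsubseteq_\T\hat s$ by (T2). In both cases $r_\circ\subseteq s_\circ$. Also by (T2), $r_\circ$ is transitive if $r$ is. With the corresponding properties of $\leadsto_r$, it follows that $\J$ satisfies the role axioms of $\T$.

By induction on $C\in\cl$, we have $(e,t)\in C^\J$ iff $C\in t$. For existential restrictions, one direction is (back) and the other is the definition of $\leadsto_r$. Thus $\J\models\T$. Finally, let $e\neq\star$ and let $r$ be a $\Sigma$-role. By (forth), the first components of the $r$-successors of $(e,t)$ are exactly the $r$-successors of $e$. So $(e,t)$ and $e$ satisfy the same $\Sigma$-concepts, and $(d,t_0)$ is as required.
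\end{proof}

\section{Proofs for Section~\ref{sec:aut}}

\subsection*{Proof of Theorem~\ref{thm:lim}}

We use the following standard facts~\cite{GTW}. Parity games are determined, by positional strategies that win from the whole winning region. Those with $M$ positions and $d$ priorities can be solved in time $M^{O(d)}$. A B\"uchi word automaton with $N$ states has an equivalent deterministic parity automaton with $2^{\poly(N)}$ states and $\poly(N)$ priorities. A two-way alternating parity tree automaton with $N$ states has an equivalent nondeterministic one-way automaton with the same bounds~\cite{Var}. Both translations take time polynomial in $2^{\poly(N)}$ and the alphabet size. Every non-empty regular tree language contains a \emph{regular tree}, that is, one with finitely many distinct subtrees.

\paragraph{Strategies as graphs.}
A \emph{Spoiler graph} for a tree $\tau$ has as vertices a set of positions that contains $(\varepsilon,q_0)$. Its edges are one move from each of Spoiler's vertices and all moves from Duplicator's vertices. We require that Spoiler wins all maximal paths from $(\varepsilon,q_0)$. A \emph{Duplicator graph} is defined dually, except that vertices other than ticks may be marked as \emph{resigned}. These have no moves, and Duplicator need not win the paths that end in them.

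We then extend both graphs by a new state $q_\uparrow$, with an edge from $(v,q_\uparrow)$ to $(v',q_\uparrow)$ whenever $v'$ is the parent of $v$. We also add an edge to $(v,q_\uparrow)$ from every original vertex $(v,q)$ of the Spoiler graph and from every resigned vertex $(v,q)$ of the Duplicator graph. A \emph{main path} leads from $(\varepsilon,q_0)$ to $(\varepsilon,q_\uparrow)$. Clearly, $\val(\tau)$ is at most the supremum of the number of ticks on the main paths of any Spoiler graph. It is at least the infimum of this number in any Duplicator graph, since a winning strategy of Spoiler must force her to resign.

\claim{1} If $\val(\tau)=m<\infty$, then there are a Spoiler graph in which all paths have at most $m$ ticks and a Duplicator graph in which all main paths have at least $m$ ticks.

\medskip
Define the value of a position by starting the game there. Let $G_j$ be the game in which tick positions are terminal, and won by Spoiler iff their value is at most $j$. His winning region in $G_j$ consists of the positions of value at most $j$. Fix positional winning strategies for both players in each $G_j$.

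At a position of finite value $j$, Spoiler follows his strategy for $G_j$. The value then never increases, and it drops after each tick. So there are at most $m$ ticks, and every infinite play eventually follows one of his winning strategies. Restricting to the reachable positions gives the Spoiler graph.

Let the \emph{level} of a position be the minimum of its value and $m$. Duplicator resigns at level $0$, and at level $j>0$ she follows her strategy for $G_{j-1}$. The level decreases only after ticks, and then by at most one. So she resigns only after $m$ ticks. She is never stuck otherwise, and an infinite play either has infinitely many ticks or eventually follows one of her winning strategies. This proves Claim~1.

\paragraph{Recognizing finite values.}
A \emph{loop} for $(v,p,q)$ is a path from $(v,p)$ to $(v,q)$ that stays in the subtree at $v$. A simple loop consists of at most $N$ positions at $v$ and at most $N$ \emph{subloops} at the children of $v$. Call a Spoiler graph \emph{finitary} if no forward infinite path and no backward infinite path in it contains infinitely many ticks. The use of backward paths is taken from~\cite{B02}.

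\claim{2} If the tree obtained by annotating $\tau$ with a finitary Spoiler graph is regular, then $\val(\tau)<\infty$.

\medskip
No cycle contains a tick, so loops can be made simple without losing ticks. Consider the supremum of the number of ticks on the loops for a triple $(v,p,q)$. By regularity, the finite suprema have a common bound $b$. Call a triple \emph{heavy} if its supremum is infinite.

For a heavy triple, take a simple loop with $h>N(b+1)$ ticks. Pass to a subloop that contains all $h$ ticks for as long as this is possible. The loop reached has a subloop with fewer than $h$ ticks but at least $(h-N)/N>b$. So the original loop has the form $\pi_1\pi\pi_2$, where $\pi$ is a loop for a heavy triple and there is a tick outside $\pi$. Repeat this with the new heavy triple, and so on. The parts $\pi_1$ form a forward infinite path and the parts $\pi_2$ a backward infinite path, and one of these has infinitely many ticks. Hence no triple is heavy. In particular $(\varepsilon,q_0,q_\uparrow)$ is not, which proves Claim~2.

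\paragraph{From loops to branches.}
Fix a Duplicator graph. Let $\cost(v,p,q)$ be the least number of ticks on a loop for $(v,p,q)$, and $\infty$ if there is no loop. Write $\cost$ for $\cost(\varepsilon,q_0,q_\uparrow)$. Also fix, at each node $v$, a linear order on the triples $(v',p',q')$ with $v'$ a child of $v$.

A \emph{scheme} for $(v,p,q)$ is a repetition-free sequence of positions at $v$ from $(v,p)$ to $(v,q)$, in which consecutive positions are linked by an edge or by an excursion. An \emph{excursion} consists of an edge to some $(v',p')$ with $v'$ a child of $v$, a triple $(v',p',q')$, and an edge from $(v',q')$ back to $v$. The \emph{items} of the scheme are its ticks and those of its excursions whose triples have positive cost.

Let $x=(v,p,q)$ have positive cost, so that each scheme for $x$ has an item. Call $x$ \emph{terminal} if it has a scheme whose items are all ticks. For every other scheme for $x$, draw an \emph{arc} from $x$ to the greatest triple among its items. The arc has weight $0$ if the scheme has only one item, and weight $1$ otherwise. Let $w$ be the least weight of a path of arcs from $(\varepsilon,q_0,q_\uparrow)$ to a terminal triple, and $\infty$ if there is none.

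\claim{3} We have $w\leq\cost$. If the orders sort the triples by cost, then $\cost\leq N(2N)^w$. If moreover $\mathcal A$ is descending, then $\cost\leq2N^2(w+1)$.

\medskip
Take a simple loop for a triple of positive cost. Its scheme either shows that the triple is terminal or yields an arc to the triple of a subloop. If this arc has weight $1$, then another item contributes a tick outside the subloop. Induction on the length of the loop gives $w\leq\cost$.

Now let the orders be sorted. Terminal triples have cost at most $N$. An arc from $x$ to $y$ gives $\cost(x)\leq\cost(y)$ if its weight is $0$. If its weight is $1$, it gives $\cost(x)\leq N+N\cost(y)\leq2N\cost(y)$. If $\mathcal A$ is descending, then schemes at nodes other than the root have at most one excursion, so there the last bound improves to $N+\cost(y)$. Claim~3 follows.

\medskip
Consider the trees from $L(\mathcal C)$ annotated with a finitary Spoiler graph, a Duplicator graph, the set of triples of cost $0$, and arbitrary orders. We let the label of $v$ include the information about its children that determines the terminal triples at $v$ and the arcs that leave $v$. Labels then have $\poly(N)$ bits. Apart from local consistency, correctness of the annotation only requires that certain finite paths exist or do not exist, and that forward and backward paths satisfy B\"uchi or co-B\"uchi conditions. A two-way alternating automaton with $\poly(N)$ states checks this. Let $\mathcal B$ be an equivalent nondeterministic parity automaton, with $2^{\poly(N)}$ states and $\poly(N)$ priorities.

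If $w\leq K$ on $L(\mathcal B)$, then Claims~1 and~3 bound all finite values on $L(\mathcal C)$ by $N(2N)^K$, and by $2N^2(K+1)$ in the descending case. If $w$ has no finite bound on $L(\mathcal B)$, then for each $k$ the trees in $L(\mathcal B)$ with $w>k$ form a non-empty regular language. For a regular tree in it, Claims~2 and~3 give $k<w\leq\cost\leq\val<\infty$. It thus remains to decide in time $2^{\poly(N)}$ whether $w$ is bounded on $L(\mathcal B)$, and to show that it is then bounded by $2^{\poly(N)}$.

\paragraph{A game for boundedness.}
We adapt the game of~\cite{B15} to trees. Builder and Finder construct a branch, keeping track of a state of $\mathcal B$ and a set of \emph{active} pairs of states. Initially, only $(q_0,q_\uparrow)$ is active. In each round, Builder picks a transition of $\mathcal B$ from the current state, and thereby a label. He loses if there is no transition, or if the label makes an active pair terminal. Otherwise Finder picks a child and a set of arcs from active pairs into that child. Their targets become the active pairs. Finder wins an infinite play iff the sequence of states of $\mathcal B$ is rejecting and the chosen arcs contain no infinite path of infinite weight.

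Builder's winning condition for infinite plays is recognized by a B\"uchi automaton with $\poly(N)$ states that reads priorities and sets of arcs. The product with an equivalent deterministic automaton is a parity game with $M\leq2^{\poly(N)}$ positions and $\poly(N)$ priorities. It can be solved in time $2^{\poly(N)}$. The following claim therefore completes the proof.

\claim{4} If $w$ is bounded on $L(\mathcal B)$, then Finder wins. If Finder wins, then $w\leq MN^2$ on $L(\mathcal B)$.

\medskip
Let $w\leq k$ on $L(\mathcal B)$. Consider the variant in which Finder picks only children. He wins if Builder is stuck, if the sequence of states is rejecting, or if a terminal triple on the branch is reached from the initial triple by arcs of total weight at most $k$. This game is determined. A winning strategy for Builder would be an accepting run on a tree with $w>k$, so Finder wins it. In the original game, he picks the same children. He picks an arc iff it is the last arc of a path from the initial triple whose weight is at most $k$ and is least among the paths with the same target. The active pairs are then exactly those reachable with weight at most $k$, and all paths of chosen arcs have weight at most $k$. So he wins.

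Conversely, fix a positional winning strategy for Finder in the product game, and let Builder follow an accepting run on a tree in $L(\mathcal B)$. The play must be finite, so the chosen arcs contain a path from the initial triple to a terminal one. Suppose that its weight exceeds $MN^2$. Then two of its arcs of weight $1$ start from the same pair, in rounds that begin in the same position of the product game. Builder can repeat the rounds in between forever. The resulting play follows Finder's strategy and contains an infinite path of infinite weight, a contradiction. \qed

\subsection*{Proof of Lemma~\ref{lem:enc}}

\paragraph{Trees and interpretations.}
Each node is labelled with a set of concept and individual names from $\Sigma$. Right children also carry a \emph{link}, which is a $\Sigma$-role or $\mn{none}$. A \emph{spine} is a maximal path that always moves left. The automaton $\mathcal C$ checks that every individual name of $\Sigma$ occurs, and that two nodes carry the same names if they lie on the same spine or share an individual name.

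Identifying such nodes gives the elements of an interpretation $\I_\tau$, in which names are interpreted according to the labels. An element is thus a spine without individual names, or the union of all spines that carry some individual name. A right child with link $r$ gives a \emph{basic} $r$-edge from the element of its parent to its own element. If $\LL$ has inverses, it also gives a basic $r^-$-edge in the opposite direction. Write $s\leq r$ if $s=r$ or $s\sqsubseteq r\in\R$. Put $(e,e')\in r^{\I_\tau}$ if, for some $s\leq r$,
\begin{itemize}
\item there is a basic $s$-edge from $e$ to $e'$, or
\item $s$ is transitive in $\R$ and there is a non-empty path from $e$ to $e'$ of basic edges whose roles are all $\leq s$.
\end{itemize}
These are the least relations that contain the basic edges and satisfy $\R$.

Conversely, every rank of a model of $\R$ is the rank of some $\I_\tau$. By the L\"owenheim--Skolem theorem, it is the rank of a countable model $\I$. We build $\tau$ together with a map $h$ from spines to $\Delta^\I$, starting with any element. A spine with image $e$ is labelled with the names of $e$. Its right children enumerate, with repetitions, all pairs $(r,e')$ where $r$ is a $\Sigma$-role with $(e,e')\in r^\I$, and all pairs $(\mn{none},e')$ with $e'\in\Delta^\I$. The pair gives the link of the child and the image of its spine. Then $h$ induces a surjection from $\I_\tau$ to $\I$ that respects names and maps the $r$-successors of each $x$ onto the $r$-successors of $h(x)$, for all $\Sigma$-roles $r$. With $h(\star)=\star$, induction gives $(x,t)\in W_k^c$ iff $(h(x),t)\in W_k^c$. So the ranks agree.

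\paragraph{The automaton.}
A player can move from an element to any of its $r$-successors by a \emph{walk}, using $\poly(n)$ auxiliary states. The player chooses $s\leq r$ and one of the two cases above, and then moves along spines and crosses suitable links. On a spine with an individual name $a$, the player may also climb to the root and descend to the top of any spine that carries $a$. Walks contain no ticks. We put the states of Spoiler's walks into $F$ and leave out those of Duplicator's walks, so a player who walks forever loses.

After the initial tick, Spoiler descends to the top of some spine, and Duplicator picks a context $c$ and a type $t$. From then on, the automaton maintains a pair $(e,t)$, where $e$ is the current element or, if a flag is set, $\star$. If $(e,t)\notin W_0^c$, which can be read off the label, then Spoiler wins. Otherwise the automaton ticks, and Spoiler chooses one of the following challenges.
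\begin{itemize}
\item If $e\neq\star$, he may pick a $\Sigma$-role $r$ and walk to an $r$-successor $e'$. Duplicator picks $t'$ with $t\leadsto_r t'$.
\item He may pick $\exists r.C\in t$. Duplicator picks $t'$ with $t\leadsto_r t'$ and $C\in t'$, and moves to some $e'$ with $(e,e')\in r_\star$. She does so by a walk, by setting the flag, or by descending from the root to any spine, as permitted by the definition of $r_\star$.
\end{itemize}
The game continues with $(e',t')$. By induction on $k$, Spoiler can win from $(e,t)$ with at most $k$ ticks iff $(e,t)\notin W_k^c$. Hence $\val(\tau)$ is the rank of $\I_\tau$ plus one. There are $2^{\poly(n)}$ states.

Without inverses, every walk starts and ends at the top of a spine, and all basic edges lead downwards. Upward moves are then needed only for climbing to the root, so the automaton is descending. \qed

\subsection*{Proof of the lower bound in Theorem~\ref{thm:main}}

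We follow the pattern of the lower bound for conservative extensions in~\cite{GLW}, arranged so that it works for all our logics. By~\cite{CKS}, there is an alternating Turing machine with a 2-\ExpTime-hard word problem that uses $2^n$ cells, with $n$ polynomial in the input length, and all of whose computations halt. We assume that each non-halting configuration has two successors, selected by a \emph{choice bit}.

The signature $\Sigma$ has one role name $r$, a concept name $A$, and concept names that describe each element as either \emph{idle} or a \emph{cell}. A cell records a tape position in binary, a choice bit, and a \emph{window} consisting of its own content and that of its two neighbours. With some more concept names in $\Sigma$ for bookkeeping, an \dl{ALC}-TBox $\T'$ of polynomial size says the following.
\begin{itemize}
\item Instances of $A$ are idle and are not successors of any element. Idle elements have a successor, and all their successors are idle or are cells at position $0$.
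\item Successors of cells are cells, and positions count modulo $2^n$ along $r$. Every path from position $0$ to position $2^n-1$, called a \emph{block}, spells a non-rejecting configuration with matching windows and a constant choice bit. A block that follows an idle element spells the initial configuration.
\item Cells before the end of a block have a successor. The last cell has successors with both choice bits if the configuration is universal, has some successor if it is existential, and has none if it is accepting.
\end{itemize}
If $\LL$ has both inverses and number restrictions, then $\T'$ also says that every element has at most one $r$-predecessor. An \emph{error} is a path of length $2^n$ from a cell $x$ to a cell $y$ such that the content of $y$ is not the one determined by the window of $x$ and the choice bit of $y$.

The TBox $\T$ extends $\T'$ using forgotten concept names $D$ and $E$, and further ones that form a \emph{memory} for a position and a window. It says:
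\begin{itemize}
\item cells pass their memory on to all their successors;
\item $A\sqsubseteq D$, and each instance of $D$ has a successor in $D$, or is a cell that has its own position and window in its memory and has a successor in $E$;
\item an instance of $E$ whose position is not the stored one has a successor in $E$;
\item an instance of $E$ whose position is the stored one does not have the content determined by the stored window and its own choice bit.
\end{itemize}
In a model of $\T$, every instance of $A$ thus has a \emph{witness}: an infinite path, or a path that ends with an error. Conversely, a model of $\T'$ with at most one instance of $A$ expands to a model of $\T$ if this instance has a witness. It suffices to mark the witness with $D$ and $E$ and to use the same memory everywhere.

Suppose that the machine rejects. Then every instance of $A$ in a model $\I$ of $\T'$ has a witness, since otherwise well-founded induction over the blocks shows that the initial configuration is accepting. We show that each $d\in\Delta^\I$ agrees on all $\Sigma$-concepts with an element of a model of $\T$, so that $\T'$ is a uniform interpolant. If $\LL$ has no inverses, unravel $\I$ from $d$. If it has inverses and number restrictions, take the connected component of $d$. In both cases, at most one instance of $A$ remains. In the remaining case, we may assume $A^\I\neq\emptyset$ and take one copy of $\I$ for each instance of $A$, marked for a witness of that instance. Put all copies of instances of $A$ into $D$, and link each of them to all copies of its successors. The result is a model of $\T$ whose projection to $\I$ is a $\Sigma$-bisimulation for $r$ and $r^-$.

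Suppose that the machine accepts, and that $\T''$ is a uniform interpolant of role depth at most $m$. Let $\I$ consist of an idle path of length $2m+1$ that starts in an instance of $A$, followed by an accepting computation tree. Two interpretations expand to models of $\T$: the infinite idle path that starts in an instance of $A$, and $\I$ with $A$ made empty. The neighbourhood of radius $m$ of each element of $\I$ occurs in one of them, and the second has the same edges as $\I$. Hence $\I\models\T''$. But $\I$ is a finite tree, so an \dl{ALC}-concept $\chi$ describes its root up to bisimulation. As the root has no witness, $\T\models\chi\sqsubseteq\bot$. This CI fails in $\I$, a contradiction. \qed

\section{Proofs for Section~\ref{sec:nom}}

We prove Theorem~\ref{thm:undec} using nondeterministic two-counter machines of the following form. Each state $q$ has a \emph{test}, which requires each counter to be zero or to be positive, an update $\delta(q)\in\{-1,0,1\}^2$, and a set of successor states. A state without successors is \emph{final}. A \emph{complete run} is a sequence $(q_0,v_0),\dots,(q_\ell,v_\ell)$ with $v_j\in\mathbb N^2$ that leads from the initial state to a final one, such that each $v_j$ passes the test of $q_j$, each $q_{j+1}$ is a successor of $q_j$, and $v_{j+1}=v_j+\delta(q_j)$. We may assume that
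\begin{itemize}
\item the initial state requires both counters to be zero, and final states require the first counter to be positive;
\item a state that decrements a counter requires it to be positive, and so do all successors of a state that increments it.
\end{itemize}
It is undecidable whether there is a complete run, and $\Sigma^0_2$-hard whether there are only finitely many. Indeed, a machine can generate $2^x$ for a guessed $x$ and then deterministically simulate a given program on input $x$~\cite{Min}. Its complete runs correspond to the inputs on which the program halts, and finiteness of this set is $\Sigma^0_2$-complete~\cite{Soare}.

\paragraph{The reduction.}
Let $\Sigma$ consist of a role name $r$, a concept name $A$, and the following concept names, called \emph{labels}: $N_{i,j}$ for $i\in\{1,2\}$ and $j\in\mathbb Z_5$, and $K_{q,\mathbf j}$ for states $q$ and $\mathbf j=(j_1,j_2)\in\mathbb Z_5^2$. Their instances are called \emph{numerals} and \emph{control elements}, respectively. A \emph{leaf} is an element without successors. An \dl{ALC}-TBox $\T'$ over $\Sigma$ says the following.
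\begin{itemize}
\item Every element has exactly one label. No element has a successor in $A$, and instances of $A$ have label $K_{q,(0,0)}$ with $q$ the initial state.
\item All successors of an element with label $N_{i,j}$ have label $N_{i,j-1}$, and there is one if $j\neq0$.
\item An element with label $K_{q,\mathbf j}$ has a successor with label $N_{i,j_i}$, for $i=1,2$. All such successors are leaves if $q$ requires counter $i$ to be zero, and none is a leaf otherwise. Each other successor has a label $K_{q',\mathbf j+\delta(q)}$ with $q'$ a successor of $q$, and there is one unless $q$ is final.
\end{itemize}
If the DL has number restrictions, then $\T'$ also says that no element has two successors with the same label. In either case, every $\Sigma$-concept is equivalent to an \dl{ALC}-concept in the models of $\T'$.

Abbreviate $\exists r.C\sqcup\exists r.\exists r.C\sqcup\exists r.\exists r.\exists r.C$ by $\mn{near}(C)$. With forgotten symbols $B$, $D$ and $a$, let $\T$ extend $\T'$ by
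\begin{align*}
A&\sqsubseteq D,\qquad\qquad B\sqsubseteq\{a\}\sqcup\exists r.B,\\
D&\sqsubseteq\exists r.D\ \sqcup\ \bigsqcup_{i,j}\bigl(\mn{near}(N_{i,j}\sqcap\{a\})\sqcap\mn{near}(N_{i,j}\sqcap\exists r.B)\bigr).
\end{align*}
An element is \emph{near} $x$ if it can be reached from $x$ in one, two or three steps. A \emph{flaw} consists of an element $x$ and numerals $e,f$ near $x$ with the same label, such that a non-empty path leads from $e$ to $f$. A \emph{candidate} is a finite model of $\T'$ that has a root from which all elements can be reached, and in which no two distinct elements are $\Sigma$-bisimilar. It is \emph{clean} if its root is in $A$ and it has neither a cycle nor a flaw.

\claim{1} A model of $\T'$ expands to a model of $\T$ if $A$ is empty, or if it has a root from which all elements can be reached and contains a cycle or a flaw.

\medskip
In the first case, let $B$ and $D$ be empty. Otherwise, only the root can be in $A$. Given a cycle, let $B$ be empty and let $D$ contain the elements that start an infinite path. Given a flaw $x,e,f$, interpret $a$ as $f$, and let $B$ and $D$ contain the elements from which $f$ and $x$, respectively, can be reached in zero or more steps.

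\claim{2} Let $\I$ be a clean candidate, and let $\chi_\I$ be an \dl{ALC}-concept that describes its root up to $\Sigma$-bisimulation. Then $\T\models\chi_\I\sqsubseteq\bot$.

\medskip
The concept exists as $\I$ is finite and acyclic. Suppose that $d$ satisfies it in a model of $\T$. Map each element reachable from $d$ to the unique element of $\I$ that is bisimilar to it. This map preserves labels and edges, so no infinite path starts in $d$. Following $D$ and then $B$, we therefore find a flaw reachable from $d$, with $f$ the interpretation of $a$. Its image is a flaw in $\I$, a contradiction.

\claim{3} In a clean candidate, every maximal path of control elements from the root spells a complete run.

\medskip
We first show, by induction on height, that every numeral starts a non-branching path to a leaf. Call the length of this path its \emph{value}. A numeral for counter $i$ with value $v$ has label $N_{i,v\bmod5}$. There is at most one for each $i$ and $v$, because any two would be bisimilar. So, of two distinct such numerals with the same label, one can be reached from the other. A numeral with two successors of this kind would thus give a flaw, which completes the induction.

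It follows that at most one numeral with a given label is near any element. In particular, a control element $x$ has a unique numeral successor for each counter, and its value passes the test. Let $y$ be a control successor of $x$, and let $e$ and $f$ be the numerals of $x$ and $y$ for counter $i$. If the update is $0$, then $e$ and $f$ have the same label, so $e=f$. If it is $1$, then $f$ is not a leaf, and its successor is near $x$ and has the same label as $e$. So this successor is $e$. If it is $-1$, then the successor of $e$ is $f$, for the same reason. This proves Claim~3.

\claim{4} Every complete run $\pi$ is spelled by a clean candidate $\I_\pi$.

\medskip
Take a path of control elements for $\pi$, with only the first one in $A$, and one descending chain of numerals for each counter, up to its largest value. Link each control element to the numerals for its counter values. This is an acyclic candidate. If a control element has value $v$ in counter $i$, then the numerals for that counter near it have values between $v-2$ and $v+2$. The numerals near a numeral of value $v$ have values between $v-3$ and $v-1$. In both cases their labels are distinct, so there is no flaw.

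\paragraph{Correctness.}
Suppose that there are finitely many complete runs. By Claim~3 and its proof, the clean candidates have bounded height, so there are finitely many of them up to isomorphism. Let
\[
\T''=\T'\cup\{\chi_\I\sqsubseteq\bot\mid\I\text{ a clean candidate}\}.
\]
By Claim~2, $\T\models\T''$. Let $C$ be a $\Sigma$-concept that is satisfiable w.r.t.\ $\T''$. Take a finite model, restrict it to the elements reachable from an instance of $C$, and form the bisimulation quotient. This gives a candidate that satisfies $\T''$ and whose root satisfies $C$. It is not clean, so $C$ is satisfiable w.r.t.\ $\T$ by Claim~1. Hence $\T''$ is a uniform $\Sigma$-interpolant.

Suppose that there are infinitely many complete runs, and that $\T''$ is a uniform $\Sigma$-interpolant of role depth at most $m$. Choose a complete run $\pi$ with more than $m$ steps. By Claim~1, $\I_\pi$ with $A$ made empty expands to a model of $\T$. So $\I_\pi$ satisfies the role axioms of $\T''$, and its CIs hold at all elements other than the root. Now redirect the edge from the last control element to its numeral for the first counter, so that it leads into a new cycle of five suitably labelled numerals. As this counter is required to be positive, the part reachable from the root is still a model of $\T'$. It expands to a model of $\T$ by Claim~1. The change does not affect concepts of role depth at most $m$ at the root, so the CIs of $\T''$ also hold at the root of $\I_\pi$. Thus $\I_\pi\models\T''$, although $\T\models\chi_{\I_\pi}\sqsubseteq\bot$. This is a contradiction.

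Finally, if there is no complete run, then there is no clean candidate, and the first case shows that $\T$ is a conservative extension of $\T'$. If there is a complete run, then Claims~2 and~4 show that it is not. \qed

\section{Proofs for Number Restrictions}\label{app:q}

Let $\LL$ be between \dl{ALCQ} and \dl{SIQ}. We adapt the definition of rank and prove Lemma~\ref{lem:rank}, without the time bound, and Lemma~\ref{lem:enc}. The rest of the proof of the upper bound in Theorem~\ref{thm:main} is unchanged.

Now let $\R$ consist of the transitivity axioms over $\Sigma$ that occur in $\T$. If $\T$ entails $\mn{trans}(r)$ for a role that it does not declare transitive, then unravelling shows $\T\models\exists r.\exists r.\top\sqsubseteq\bot$. So we may again assume that the role axioms of an interpolant belong to $\R$. Call the non-transitive $\Sigma$-roles \emph{plain}, and read $\exists r.C$ as $(\geq1\ r.C)$ for these. Let $\mu\geq1$ bound the numbers in $\T$, and let $z$ be the number of types.

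\paragraph{Ranks.}
Contexts and $\star$ are not needed. We use triples $(e,t,p)$, where the \emph{pin} $p$ is empty or has the form $(r,e',t')$, with $r$ plain, $e'$ an $r$-successor of $e$, and $t'$ a type. It records that $e'$ has already been given the type $t'$. If $\LL$ has no inverses, then all pins below are to be read as empty. A map $\lambda$ from the $r$-successors of $e$ to types \emph{fits} $t$ if, for all $(\geq m\ r.C)\in\cl$, this concept is in $t$ iff $C\in\lambda(f)$ for at least $m$ successors $f$.

Let $W_0$ contain the triples in which $e$ and $t$ agree on the concept names in $\Sigma$. Let $W_{k+1}$ contain the triples in $W_0$ that satisfy (forth) and (back) for all transitive $\Sigma$-roles, with $r^\I$ in place of $r_\star$ and with empty pins in the targets, and that satisfy
\begin{description}
\item[(count)] for each plain $r$, some map $\lambda$ on the $r$-successors of $e$ fits $t$, has $\lambda(e')=t'$ if $p=(r,e',t')$, and has $(f,\lambda(f),(r^-,e,t))\in W_k$ for all other $r$-successors $f$.
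\end{description}
Rank is defined as before, using the triples with empty pins.

\paragraph{Lemma~\ref{lem:rank}, Point 1.}
Let $\approx_k$ be agreement on all $\Sigma$-concepts of role depth at most $k$ with numbers at most $\mu z+1$. It has finitely many classes, and each is defined by a concept. We claim that, across all interpretations, membership of a triple in $W_k$ depends on $e$ and on the pinned element only through their $\approx_k$-classes.

In the induction step, (forth) and (back) are immediate. For (count), compare two $\approx_{k+1}$-equivalent elements with equivalent pins. In each $\approx_k$-class, their numbers of unpinned $r$-successors are equal or are both at least $\mu z$. A map $\lambda$ can therefore be transferred class by class so that each type is used equally often, or at least $\mu$ times on both sides. The new map fits $t$, and the induction hypothesis applies to its targets.

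Hence a $\Sigma$-concept $C_k$ defines the set of $e$ that occur in a triple of $W_k$ with empty pin. This also shows that having rank greater than $k$ is first-order. Let $\T_k=\R\cup\{\top\sqsubseteq C_k\}$. Using the actual types of elements, we see that every model of $\T$ satisfies $\T_k$.

\paragraph{Lemma~\ref{lem:rank}, Point 2.}
Again let $\I$ be $\omega$-saturated and $W=\bigcap_kW_k$. We check that (count) holds for $W$ itself. Fix a triple $(e,t,p)\in W$ and a plain $r$. Call an unpinned $r$-successor $f$ \emph{$k$-good for $t'$} if $(f,t',(r^-,e,t))\in W_k$. For each $k$, take a map as in (count) and record how often it uses each type on unpinned successors, capped at $\mu$. Some record $g$ occurs for infinitely many $k$. So, for every $k$, there is a tuple $\bar x$ of distinct unpinned $r$-successors such that
\begin{itemize}
\item for each type $t'$, the $g(t')$ entries of $\bar x$ reserved for $t'$ are $k$-good for $t'$, and
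\item every other unpinned $r$-successor is $k$-good for some $t'$ with $g(t')=\mu$.
\end{itemize}
These conditions on $\bar x$ are first-order and become stronger as $k$ grows. By saturation, one tuple satisfies all of them. As there are finitely many types, each remaining successor is $k$-good for all $k$ for one fixed $t'$ with $g(t')=\mu$. This gives the required map.

Now build a tree whose nodes carry triples from $W$, starting from a triple for the given element $d$ with empty pin. At a node with triple $(e,t,p)$, add
\begin{itemize}
\item for each plain $r$, one $r$-child for every unpinned $r$-successor, as provided by (count);
\item for each transitive $\Sigma$-role $r$, one $r$-child for every triple in $W$ with empty pin whose element $e'$ and type $t'$ satisfy $(e,e')\in r^\I$ and $t\leadsto_r t'$;
\item from the unravelling of a model of $\T$ at an element of type $t$, the subtrees that are attached to its root by roles outside $\Sigma$.
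\end{itemize}
Interpret concept names according to the types, and close the transitive roles. For plain roles, the pin accounts for the parent, so the successors of a node have the types prescribed by a fitting map. For transitive roles, all edges respect $\leadsto_r$, and (back) or the unravelling provides the witnesses. By induction, every node satisfies exactly those concepts in $\cl$ that are in its type, so we have a model of $\T$. The $r$-successors of a node with triple $(e,t,p)$ project onto those of $e$ for every $\Sigma$-role $r$, and bijectively if $r$ is plain. Hence the root and $d$ satisfy the same $\Sigma$-concepts.

\paragraph{Lemma~\ref{lem:enc}.}
Elements of $\I_\tau$ are now spines, and each successor along a plain role corresponds to exactly one link at the spine. When encoding a countable $\I$, we list each successor along a plain role exactly once, omitting the one that is already represented by the parent spine. Then $h$ is bijective on the successors along each plain role, and so it preserves membership in $W_k$ in both directions.

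It remains to implement (count) for a plain role $r$. The role and the type of the pin are stored in the state. The pinned element is the one behind the link through which the play entered the current spine. This link divides the other links of the spine into an upper and a lower part. If the pin is empty, any link can serve as the dividing one, and it is included in one of the parts.

For each part, Duplicator announces, for every $C\in\cl$, how many $r$-successors in it will receive a type containing $C$, capped at $\mu$. Together with the pin, these numbers must fit $t$. Spoiler chooses a part, and the automaton scans it. At each $r$-successor, Duplicator picks a type, and Spoiler either continues the game from that successor with the new pin or lets the scan go on. The automaton maintains the capped counts. If the scan is never interrupted, then Duplicator wins iff the counts eventually equal the announced ones. This is a B\"uchi condition, since counts never decrease.

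Duplicator can thus ensure that the scan is won by her or continues in $W_k$ iff there is a map as in (count), and otherwise Spoiler can ensure the opposite. The counts take $2^{\poly(n)}$ values, so the bound on the number of states is unchanged. \qed

\end{document}
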